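\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Pol}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\Hs}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of a metaplectic branching law]
{A short proof of the branching law for the metaplectic representation
of $Sp(2,\R)$ under the principal $SL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's decomposition of the metaplectic
representation of $Sp(2,\R)$ under the principal $SL(2,\R)$. The continuous
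part, with its explicit measure, is obtained from the norms of the monomials
in one variable and a single beta integral.
\end{abstract}

\maketitle

\section{Introduction}

The action of $SL(2,\R)$ on binary cubic forms embeds it as a principal
subgroup of the rank two symplectic group $Sp(2,\R)$. Zhang \cite{Z}
decomposed the metaplectic representation $\Lambda$ under this subgroup. Both
families of unitary principal series occur with multiplicity one, and the
discrete part consists of the representations with highest weights
$-4,-7,-10,\dots$. We give a simpler proof of his result, stated as
Theorem~\ref{main} below with the same explicit measures.

The proof in \cite{Z} rests on the spectral theory of the Casimir operator.
On two weight spaces this operator is computed as a Jacobi matrix and matched
with the recurrence of the continuous dual Hahn polynomials, whose
orthogonality and completeness give the spectrum. The highest and lowest
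weight vectors are then classified, and a further argument carries the
spectral information to the other weight spaces.

We start instead from the observation that the raising operator
$E^+=y^2-\sqrt3\,\partial_x\partial_y$ on the Fock space simply multiplies
functions of $y$ by $y^2$. Thus
\[
\|(E^+)^m1\|^2=(2m)!,\qquad \|(E^+)^my\|^2=(2m+1)!.
\]
These numbers determine the representations generated by $1$ and $y$, and one
beta integral identifies them as the two direct integrals. Adjoining
$x,x^2,x^3,\dots$ in turn adds one highest weight representation at each step
and exhausts the space, so completeness comes with the construction. We do not
compute the Casimir operator on the Fock space, and we use no orthogonal
polynomials, self-adjoint extensions, Plancherel theorem or classification of
the unitary dual.

Several ingredients are borrowed. The realization of the subgroup, and the
series \eqref{fk} with the test for its convergence, come from \cite{Z}.
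Lemma~\ref{compare} combines the Gelfand--Naimark--Segal uniqueness argument
with the analytic vectors of Harish-Chandra \cite{HC} and Nelson \cite{Ne}.
The Fourier integral \eqref{fourier} is classical; see Ramanujan \cite{Ra}.
The closest precursor of our treatment of the continuous part is a remark in
\cite{Z}, which outlines how to find that part for the even functions by a
Berezin transform. For the Jacobi matrix method in other branching problems
see \cite{GK,Yu}.

Section 2 fixes notation and proves the two lemmas that do not involve
$\Lambda$. Section 3 writes down the action of the principal subgroup, and
Section 4 contains the theorem and its proof.

\section{Preliminaries}

\subsection{The metaplectic representation}

Realize $G=Sp(2,\R)$ as $U(2,2)\cap Sp(2,\C)$. The Fock space $\F$ is the
Hilbert space of entire functions of $z=(x,y)\in\C^2$ in which the monomials
form an orthogonal basis with
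\[
\|x^my^n\|^2=m!\,n!.
\]
(The variable in \cite{Fo,Z} is $z/\sqrt\pi$.) The metaplectic representation
$\Lambda$ is a unitary representation on $\F$ of the double cover $Mp(2,\R)$
of $G$. The space $\Pol$ of polynomials consists of smooth vectors, and
$\mathfrak{sp}(2,\C)$ acts on it by
\begin{equation}\label{fock}
\begin{bmatrix}D&B\\B'&-D^t\end{bmatrix}\longmapsto
-\tfrac12\tr D-(Dz,\partial)-\tfrac12(B\partial,\partial)+\tfrac12(B'z,z);
\end{equation}
see \cite[Chapter 4]{Fo}. Here $B,B'$ are symmetric,
$\partial=(\partial_x,\partial_y)$, and $(\cdot,\cdot)$ is the standard
bilinear form.

\subsection{Unitary representations of $SU(1,1)$}

Let $G_0=SU(1,1)\cong SL(2,\R)$, let $\U$ be the enveloping algebra of
$\mathfrak{sl}(2,\C)$, and put
\[
H=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
E^+=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad
E^-=\begin{bmatrix}0&0\\1&0\end{bmatrix}.
\]
The same letters denote the operators on the smooth vectors of any unitary
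representation of $G_0$, where $H^*=H$ and $(E^+)^*=-E^-$. Weights are
eigenvalues of $H$.

We need only the following standard representations \cite{HT,La}. For an
integer $\nu\ge2$, $\sigma_{-\nu}$ is the irreducible unitary representation
with a smooth vector of weight $-\nu$ killed by $E^+$. The principal series
$\sigma_{i\lambda,+}$ and $\sigma_{i\lambda,-}$, $\lambda>0$, act on the even
and the odd functions in $L^2(S^1)$. They have orthonormal bases of smooth
vectors $e_j$, with $j$ even and odd respectively, such that
\begin{equation}\label{ps}
He_j=je_j,\qquad E^\pm e_j=\Big(\frac{1\pm j}2+i\lambda\Big)e_{j\pm2}.
\end{equation}
The Casimir element $C=2E^+E^--H+\frac12H^2$ acts on them by
$-\frac12-2\lambda^2$.

For a vector $v$ in a unitary representation $\pi$ of $G_0$, let $[v]$ be the
closed span of $\pi(G_0)v$. Call $v$ \emph{analytic} if it is smooth and, for
some constant $A$,
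\begin{equation}\label{an}
\|X_1\cdots X_nv\|\le A^{n+1}n!\qquad
(n\ge0,\ X_1,\dots,X_n\in\{H,E^+,E^-\}).
\end{equation}
Taylor's formula then gives $\pi(\exp X)v=\sum X^nv/n!$ for small
$X\in\mathfrak{su}(1,1)$, so $g\mapsto\pi(g)v$ is real analytic on the
connected group $G_0$. Hence a function $\langle\pi(g)v,f\rangle$ is
determined by its derivatives $\langle uv,f\rangle$, $u\in\U$, at the
identity. In particular $f\perp[v]$ if and only if $f\perp\U v$, so that
\begin{equation}\label{closure}
[v]=\overline{\U v}\qquad\text{for analytic }v.
\end{equation}

\begin{lemma}\label{compare}
Let $v$ be an analytic vector and $w$ a smooth vector in unitary
representations $\pi$ and $\pi'$ of $G_0$. Suppose that they have the same
weight $j$ and that
\[
\|(E^+)^mv\|=\|(E^+)^mw\|\qquad\text{for all }m\ge0.
\]
Then there is a unitary equivalence $[v]\to[w]$ taking $v$ to $w$.
\end{lemma}

\begin{proof}
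The elements $(E^-)^l(E^+)^mH^r$ span $\U$. Since vectors of different weights
are orthogonal,
\[
\langle(E^-)^l(E^+)^mH^rv,v\rangle=\delta_{lm}(-1)^mj^r\|(E^+)^mv\|^2,
\]
and likewise for $w$. So $\langle uv,v\rangle=\langle uw,w\rangle$ for all
$u\in\U$. Replacing $u$ by $u^*u$ gives $\|uv\|=\|uw\|$, so $w$ is analytic
too. Therefore $\langle\pi(g)v,v\rangle=\langle\pi'(g)w,w\rangle$ for all $g$,
and $\sum c_i\pi(g_i)v\mapsto\sum c_i\pi'(g_i)w$ extends to the required
equivalence.
\end{proof}

\subsection{Two measures and their moments}

The measures in \cite{Z} are the continuous dual Hahn weights on
$(0,\infty)$, rescaled by $t=\lambda/3$:
\[
d\tilde\mu_{a,b,c}(\lambda)=
\frac1{2\pi\,\Gamma(a+b)\Gamma(a+c)\Gamma(b+c)}
\left|\frac{\Gamma(a+it)\Gamma(b+it)\Gamma(c+it)}{\Gamma(2it)}\right|^2dt.
\]
Put $\mu_0=\tilde\mu_{0,\frac13,\frac23}$ and
$\mu_1=\tilde\mu_{\frac12,\frac16,\frac56}$. For $\mu_\eps$, $\eps\in\{0,1\}$,
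the parameters are $\frac\eps6$, $\frac\eps6+\frac13$, $\frac\eps6+\frac23$,
and $\Gamma(a+b)\Gamma(a+c)\Gamma(b+c)=2\pi\,3^{-\frac12-\eps}$. The formulas
\[
\Gamma(\zeta)\Gamma(\zeta+\tfrac13)\Gamma(\zeta+\tfrac23)
=2\pi\,3^{\frac12-3\zeta}\,\Gamma(3\zeta),\qquad
|\Gamma(it)|^2=\frac{\pi}{t\sinh\pi t}
\]
therefore give
\begin{equation}\label{mu}
d\mu_\eps(\lambda)=\frac2{\sqrt3\,\pi}\,
\big|\Gamma(\tfrac\eps2+i\lambda)\big|^2\,
\lambda\sinh\frac{2\pi\lambda}3\,d\lambda.
\end{equation}
By Stirling's formula this density is $O(\lambda e^{-\pi\lambda/3})$ at
infinity. Write $(a)_m=\Gamma(a+m)/\Gamma(a)$.

\begin{lemma}\label{moments}
For $\eps\in\{0,1\}$ and $m\ge0$,
\[
\int_0^\infty\big|(\tfrac\eps2+i\lambda)_m\big|^2\,d\mu_\eps(\lambda)
=(2m+\eps)!.
\]
\end{lemma}

\begin{proof}
For $s>0$, Euler's beta integral reads
\[
\frac{|\Gamma(s+i\lambda)|^2}{\Gamma(2s)}
=\int_0^\infty\frac{r^{s+i\lambda-1}}{(1+r)^{2s}}\,dr
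=\int_{-\infty}^\infty\frac{e^{i\lambda u}\,du}{(2\cosh\frac u2)^{2s}}.
\]
Apply Fourier inversion. By Stirling's formula the resulting identity
continues analytically to $|\operatorname{Im}u|<\pi$, and at $u=i\theta$ it is
\begin{equation}\label{fourier}
\int_0^\infty|\Gamma(s+i\lambda)|^2\cosh\theta\lambda\,d\lambda
=\frac{\pi\,\Gamma(2s)}{(2\cos\frac\theta2)^{2s}},\qquad-\pi<\theta<\pi.
\end{equation}
Differentiating at $\theta=2\pi/3$, where $2\cos\frac\theta2=1$, we get
\[
\int_0^\infty|\Gamma(s+i\lambda)|^2\,\lambda\sinh\frac{2\pi\lambda}3\,d\lambda
=\frac{\sqrt3\,\pi}2\,\Gamma(2s+1).
\]
This extends to $s=0$ by dominated convergence, as
$|\Gamma(s+i\lambda)|\le|\Gamma(s+1+i\lambda)|/\lambda$. Now take
$s=m+\frac\eps2$ and use \eqref{mu}.
\end{proof}

\section{The principal subgroup and its action on the Fock space}

On cubic forms in $(\xi,\eta)$ the elements $H,E^+,E^-$ act as
$\xi\partial_\xi-\eta\partial_\eta$, $\xi\partial_\eta$, $\eta\partial_\xi$.
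In the basis $\xi^3,\ \sqrt3\,\xi\eta^2,\ \eta^3,\ \sqrt3\,\xi^2\eta$ their
matrices are
\[
\iota(H)=\diag(3,-1,-3,1),\qquad
\iota(E^+)=\iota(E^-)^t=
\begin{bmatrix}0&0&0&\sqrt3\\0&0&\sqrt3&0\\0&0&0&0\\0&2&0&0\end{bmatrix}.
\]
This defines the principal embedding $\iota:G_0\to G$. By \eqref{fock} the
induced action on $\Pol$ is
\begin{equation}\label{action}
H=-1-3x\partial_x+y\partial_y,\quad
E^+=y^2-\sqrt3\,\partial_x\partial_y,\quad
E^-=\sqrt3\,xy-\partial_y^2.
\end{equation}
The monomial $x^my^n$ has weight $n-3m-1$. Since the weights are integers, the
resulting representation of the universal cover of $G_0$ on $\F$ descends to
$G_0$. We denote it by $\Lambda|_{G_0}$.

Every polynomial is an analytic vector. Indeed, on polynomials of degree at
most $d$ the operators $x,y,\partial_x,\partial_y$ have norm at most
$\sqrt{d+1}$. So each operator in \eqref{action} has norm at most $3(d+2)$
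there, and it raises the degree by at most $2$. A product of $n$ of them thus
has norm at most $\prod_{r=1}^n3(d+2r)\le(3d+6)^n\,n!$, which gives
\eqref{an}.

\section{The decomposition under $SU(1,1)$}

\subsection{A filtration of the polynomials}

For $k\ge0$ let $V_k$ be the span of the weight vectors
\begin{equation}\label{span}
(E^-)^jy^n\quad(j,n\ge0),\qquad(E^-)^jx^l\quad(j\ge0,\ 1\le l\le k).
\end{equation}

\begin{lemma}\label{filtration}
We have $\bigcup_kV_k=\Pol$, and $V_k$ contains every polynomial of weight
greater than $-3k-4$. Each $V_k$ is $\U$-stable, $E^+x^k\in V_{k-1}$ for
$k\ge1$, and $V_0=\U1\oplus\U y$ is an orthogonal sum.
\end{lemma}

\begin{proof}
Up to nonzero constants, the terms of top degree in \eqref{span} are
$(xy)^jy^n$ and $(xy)^jx^l$. As $k$ varies these run through all monomials, so
the vectors \eqref{span} span $\Pol$. Those with $l>k$ have weight at most
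$-3k-4$, which gives the first two claims.

The vector $E^+x^k$ has weight $-3k+1$, so it lies in $V_{k-1}$, and
$E^+y^n=y^{n+2}$. Commuting $E^+$ past $(E^-)^j$ now shows that $V_k$ is
stable under $E^+$. It is clearly stable under $E^-$ and $H$. Finally $V_0$ is
generated by $1$ and $y$, and the weights in $\U1$ are odd while those in
$\U y$ are even.
\end{proof}

By \eqref{closure} the closures $\overline{V_k}$ are $G_0$-invariant, and
\begin{equation}\label{split}
\F=[y]\oplus[1]\oplus\bigoplus_{k=1}^\infty\F_k,\qquad
\F_k=\overline{V_k}\ominus\overline{V_{k-1}},
\end{equation}
is an orthogonal sum of subrepresentations.

\subsection{The irreducible decomposition}

\begin{theorem}[Zhang \cite{Z}]\label{main}
As unitary representations of $G_0=SU(1,1)$,
\[
\Lambda|_{G_0}\cong
\int_0^\infty\sigma_{i\lambda,+}\,d\tilde\mu_{\frac12,\frac16,\frac56}(\lambda)
\ \oplus\
\int_0^\infty\sigma_{i\lambda,-}\,d\tilde\mu_{0,\frac13,\frac23}(\lambda)
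\ \oplus\ \bigoplus_{k=1}^\infty\sigma_{-3k-1}.
\]
\end{theorem}

Both measures are equivalent to Lebesgue measure, so the statement is
unaffected by rescaling the parameter of $\sigma_{i\lambda,\pm}$. In
particular it does not matter that \cite{Z} lists the Casimir eigenvalue as
$-\frac12-\lambda^2$.

We show that the summands in the theorem are those of \eqref{split}, in the
same order. Let
\[
\Hs_1=\int_0^\infty\sigma_{i\lambda,+}\,d\mu_1(\lambda),\qquad
\Hs_0=\int_0^\infty\sigma_{i\lambda,-}\,d\mu_0(\lambda),
\]
and let $w_\eps\in\Hs_\eps$ be the constant section $e_{\eps-1}$.

\begin{lemma}\label{continuous}
For $\eps\in\{0,1\}$ there is a unitary equivalence $[y^\eps]\to\Hs_\eps$
taking $y^\eps$ to $w_\eps$.
\end{lemma}

\begin{proof}
The finite sums $\sum q_j(\lambda)e_j$ with polynomial coefficients lie in
$\Hs_\eps$ and are preserved by the operators \eqref{ps}. By dominated
convergence they are smooth vectors, on which $\U$ acts pointwise in
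$\lambda$. Both $y^\eps$ and $w_\eps$ have weight $\eps-1$, and
\[
(E^+)^my^\eps=y^{2m+\eps},\qquad
(E^+)^mw_\eps=(\tfrac\eps2+i\lambda)_m\,e_{\eps-1+2m}.
\]
By Lemma~\ref{moments} both of these have squared norm $(2m+\eps)!$. So
Lemma~\ref{compare} gives $[y^\eps]\cong[w_\eps]$.

It remains to see that $[w_\eps]=\Hs_\eps$. Let
$\sum\phi_j(\lambda)e_j\in\Hs_\eps$ be orthogonal to $[w_\eps]$, and fix $j$.
A power of $E^+$ or $E^-$ takes $w_\eps$ to $q(\lambda)e_j$, where $q$ is a
polynomial with no positive zero. Applying polynomials in $C$ shows that
$\lambda^{2n}q(\lambda)e_j\in[w_\eps]$ for all $n\ge0$. Hence all derivatives
at $t=0$ of
\[
\int_0^\infty\cos(t\lambda)\,q(\lambda)\,\overline{\phi_j(\lambda)}\,
d\mu_\eps(\lambda)
\]
vanish. By the decay of $\mu_\eps$ and the Cauchy--Schwarz inequality this
function is holomorphic for $|\operatorname{Im}t|<\pi/6$, so it is zero. The
cosine transform is injective, and therefore $\phi_j=0$ almost everywhere.
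\end{proof}

\begin{lemma}\label{discrete}
For $k\ge1$ we have $\F_k\cong\sigma_{-3k-1}$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $V_{k-1}^\perp$. It commutes with
$G_0$, so $v_k=Qx^k$ is an analytic vector of weight $-3k-1$. By
Lemma~\ref{filtration}, $E^+v_k=QE^+x^k=0$. Since $V_k=V_{k-1}+\U x^k$, we have
$\F_k=\overline{QV_k}=[v_k]$. If $v_k\ne0$, then Lemma~\ref{compare}, applied
to $v_k$ and a highest weight vector of $\sigma_{-3k-1}$ of the same norm,
finishes the proof.

To see that $v_k\ne0$, consider
\begin{equation}\label{fk}
f_k=\sum_{l=0}^\infty\frac{x^{k+l}y^{3l}}{3^{3l/2}\,l!\,(k+l)!},\qquad
\|f_k\|^2=\sum_{l=0}^\infty\frac{(3l)!}{27^l\,(l!)^2\,(k+l)!}.
\end{equation}
By Stirling's formula the terms of the second series are $O(l^{-k-1})$, so
$f_k\in\F$. The operator $\sqrt3\,\partial_x\partial_y$ kills the first term of
$f_k$ and takes each later term to $y^2$ times the preceding one. Thus
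$E^+f_k=0$ as a power series. For $p\in\Pol$ it follows that
$\langle E^-p,f_k\rangle=-\langle p,E^+f_k\rangle=0$, since only finitely many
terms of $f_k$ are involved. Moreover $f_k$ contains none of the monomials
$y^n$ or $x,\dots,x^{k-1}$. By \eqref{span}, $f_k\perp V_{k-1}$, and so
$\langle v_k,f_k\rangle=\langle x^k,f_k\rangle=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Insert Lemmas~\ref{continuous} and~\ref{discrete} into \eqref{split}.
\end{proof}

Even functions have odd weights and odd functions have even weights. The
theorem therefore splits as follows.

\begin{corollary}
The even and odd parts $\Lambda^+$ and $\Lambda^-$ of $\Lambda$ satisfy
\[
\Lambda^+|_{G_0}\cong\Hs_0\oplus\bigoplus_{l\ge1}\sigma_{-6l-1},\qquad
\Lambda^-|_{G_0}\cong\Hs_1\oplus\bigoplus_{l\ge0}\sigma_{-6l-4}.
\]
\end{corollary}

\begin{remark}
The explicit objects of \cite{Z} can be read off afterwards. First, the
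partial sums of $f_k$ lie in $V_k$ by Lemma~\ref{filtration}, and
$f_k\perp V_{k-1}$. So $f_k$ lies in $\F_k$ and is its highest weight vector.

Second, the polynomials of weight $\eps-1$ are spanned by the orthogonal
monomials $(xy^3)^ny^\eps$, and the top term of $C^ny^\eps$ is
$(2\sqrt3\,xy^3)^ny^\eps$. The equivalence of Lemma~\ref{continuous} takes
$C^ny^\eps$ to $(-\frac12-2\lambda^2)^nw_\eps$. Hence it takes
$(xy^3)^ny^\eps$ to $p_n(\lambda^2)w_\eps$, where $p_n$ has degree $n$ and the
$p_n(\lambda^2)$ are orthogonal for $\mu_\eps$. Up to constants these are the
rescaled continuous dual Hahn polynomials \cite[Section 9.3]{KLS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Fo}
G.~B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Stud.
122, Princeton University Press, 1989.

\bibitem{GK}
W.~Groenevelt and E.~Koelink, \emph{Meixner functions and polynomials related
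to Lie algebra representations}, J. Phys. A \textbf{35} (2002), 65--85;
arXiv:math/0109201.

\bibitem{HC}
Harish-Chandra, \emph{Representations of a semisimple Lie group on a Banach
space. I}, Trans. Amer. Math. Soc. \textbf{75} (1953), 185--243.

\bibitem{HT}
R.~Howe and E.-C. Tan, \emph{Non-abelian harmonic analysis: applications of
$SL(2,\R)$}, Universitext, Springer, 1992.

\bibitem{KLS}
R.~Koekoek, P.~A. Lesky and R.~F. Swarttouw, \emph{Hypergeometric orthogonal
polynomials and their $q$-analogues}, Springer, 2010.

\bibitem{La}
S.~Lang, \emph{$SL_2(\R)$}, Grad. Texts in Math. 105, Springer, 1985.

\bibitem{Ne}
E.~Nelson, \emph{Analytic vectors}, Ann. of Math. (2) \textbf{70} (1959),
572--615.

\bibitem{Ra}
S.~Ramanujan, \emph{Some definite integrals}, Messenger of Math. \textbf{44}
(1915), 10--18.

\bibitem{Yu}
H.~Yuan, \emph{The Casimir on the $K$-fixed tensor square of the minimal
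representation of $G_{2(2)}$}, preprint (2026), arXiv:2610.24656.

\bibitem{Z}
G.~Zhang, \emph{Branching of metaplectic representation of $Sp(2,\R)$ under
its principal $SL(2,\R)$-subgroup}, Represent. Theory \textbf{26} (2022),
498--514; arXiv:2105.05604.

\end{thebibliography}

\end{document}
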